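\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Bit}{\{0,1\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wn}{W_{\mathrm{narrow}}}
\newcommand{\Ww}{W_{\mathrm{wide}}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Entropy Flattening Requires a Cubic Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Entropy flattening takes a sampler on $n$ bits whose Shannon entropy is
either above or below a threshold, and produces a sampler that is
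$\eps$-close to having high min-entropy in the first case and small
support in the second. The standard method concatenates independent
samples and uses a seed of $\Theta(n^3\log(1/\eps))$ bits. It has long
been regarded as a barrier to shorter seeds for pseudorandom generators
from one-way functions. Chen, G\"o\"os, Vadhan, and Zhang proved that
black-box flattening needs $\Omega(n^2)$ queries, which leaves open
whether the queries can be generated from fewer random bits. We show
that they cannot. Every black-box flattening algorithm with error at most
$c/n$ has seed length and output length $\Omega(n^3)$, even if it makes
$2^{cn}$ adaptive queries, where $c>0$ is an absolute constant. For
$2^{-n}\le\eps\le n^{-2}$ and an output entropy gap of at least
$\log(1/\eps)$, we obtain the tight bounds $\Omega(n^3\log(1/\eps))$ on
both lengths and $\Omega(n^2\log(1/\eps))$ on the number of queries. As
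an application we determine, up to a constant factor, how long the common
random string must be in black-box non-interactive statistical
zero-knowledge proofs for Entropy Approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Shannon entropy is convenient to reason about, but hashing and randomness
extraction need guarantees on the probabilities of individual outcomes.
The usual bridge between the two is to take many independent samples.
Suppose that $f:\Bit^n\to\Bit^n$ is evaluated on a uniform input, and
that the entropy of its output is either at least $\tau+1$ or at most
$\tau-1$. The concatenation of $k=\Theta(n^2\log(1/\eps))$ independent
outputs is then $\eps$-close to having min-entropy well above $k\tau$ in
the first case, and to having support of size well below $2^{k\tau}$ in
the second. A transformation with this effect is called \emph{entropy
flattening}.

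Flattening is a step in the constructions of pseudorandom generators
\cite{HILL,HRV,VZ} and universal one-way hash functions \cite{Rompel}
from one-way functions, and in the reductions between complete problems
for statistical zero knowledge \cite{GV,GSV}. It is an expensive step, as
it turns an input of $n$ bits into one of at least $n^3$ bits. Goldreich
\cite{Goldreich} reports that H{\aa}stad foresaw a seed length of $n^3$
as a barrier for pseudorandom generators for this reason. The generator
of Vadhan and Zheng \cite{VZ} reaches that length up to logarithmic
factors.

Chen, G\"o\"os, Vadhan, and Zhang \cite{CGVZ} formalized black-box
flattening and proved that it requires $\Omega(n^2)$ queries to $f$.
Their theorem accounts for the number of samples, but it does not bound
the length of the seed. The two resources can be far apart, because
queries may be correlated and the answer to one may supply the randomness
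for the next. The randomized iterate uses this to build generators with
nearly linear seed length from regular one-way functions \cite{HHR}.
Vadhan and Zheng use it to save a factor of about $n$ in seed length over
\cite{HRV} with essentially the same number of calls. In non-interactive
statistical zero knowledge, $k$ instances can be verified together with a
common random string whose length is only polylogarithmic in $k$
\cite{MNRV}. One might thus hope to flatten with many queries and a short
seed.

\paragraph{Contributions.}
We prove that the cubic barrier holds for every black-box flattening
algorithm with error at most $c/n$, for a constant $c>0$
(Theorem~\ref{thm:main}). The algorithm may be adaptive and
computationally unbounded, and it may make up to $2^{n/200}$ queries. The
bound applies to the seed length, and it applies to the output length
even when the seed is arbitrarily long. We are not aware of any earlier
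superlinear lower bound on either length.

The proof also gives the right dependence on the error. Let $\Delta$
denote the distance, in bits of entropy, between each of the two output
cases and the threshold that separates them (see
Definition~\ref{def:flatten}). When $2^{-n}\le\eps\le n^{-2}$ and
$\log(1/\eps)\le\Delta\le n^2$, independent repetition is optimal up to
constant factors in all three resources, as Table~\ref{table:bounds}
shows.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Resource & Repetition & Lower bound of \cite{CGVZ} & Theorem~\ref{thm:main}\\
\hline
Queries       & $O(n^2\log(1/\eps))$ & $\Omega(n^2)$ & $\Omega(n^2\log(1/\eps))$\\
Seed length   & $O(n^3\log(1/\eps))$ & --            & $\Omega(n^3\log(1/\eps))$\\
Output length & $O(n^3\log(1/\eps))$ & --            & $\Omega(n^3\log(1/\eps))$\\
\hline
\end{tabular}
\caption{The cost of black-box flattening}
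\label{table:bounds}
\end{table}

Deciding which of the two entropy conditions holds is the Entropy
Approximation problem, which is complete for non-interactive statistical
zero knowledge \cite{GSV}. The simulator of any such proof system is
essentially a flattening algorithm whose output is the common random
string. We deduce that in a black-box proof system this string needs
$\Omega(n^3\log(1/\eps))$ bits, which is tight
(Corollary~\ref{cor:niszk}).

\paragraph{Main Idea.}
As in \cite{CGVZ}, the hard instances are random functions that mix heavy
and light outputs. We start with a function whose nonempty fibers all
have about the same size, and whose entropy is just below the threshold.
We then make some fibers $R$ times larger and others $R$ times smaller,
where $R=2^{\Theta(n)}$. A bias of order $1/n$ towards the smaller fibers
raises the entropy above the threshold.

Consider what this does to the concatenation of $k$ independent samples.
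Each sample may multiply or divide the probability of the output by $R$.
On a logarithmic scale that probability performs a random walk with at
most $k$ steps and bias $O(1/n)$. Such a walk stays at or above its
starting point with probability
\begin{equation}\label{eq:survival}
\Omega(1/n)\cdot\exp\bigl(-O(k/n^2)\bigr).
\end{equation}
When it does, the output remains too likely for the high-entropy case.
The error is therefore at least \eqref{eq:survival}.

We show that a general algorithm obeys the same bound with $k$ replaced by
$O(s/n)$, where $s$ is its seed length. There are three ingredients.
\begin{enumerate}
\item \emph{Two runs collide in few places.}
The size of a fiber matters when different seeds reach the same output
through different points of that fiber. For a fixed pair of seeds each
such collision in $f$ has probability $2^{-\Omega(n)}$. A union bound
shows that no pair has more than $O(s/n)$ of them, even though each run
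may make exponentially many queries.

\item \emph{Fibers are changed one at a time.}
A change in the fiber sizes also changes which strings are in the range of
$f$, and this can affect an adaptive algorithm in complicated ways. We
follow Lindeberg's replacement method \cite{Lindeberg} and track a bounded
potential while changing the size distribution of a single fiber. Up to a
negligible error, the probability of an output is then a fixed number plus
a sum of independent contributions from the pieces of that fiber.

\item \emph{Random contributions are no worse than deterministic ones.}
If all pieces contributed the same amount, a change of fiber size would be
a step of the above random walk. We build the potential from exponentials,
and use the concavity of $\lambda\mapsto-\ln\E e^{-\lambda Z}$ to reduce
to that case. The resulting inequality (Lemma~\ref{lemma:spreading})
charges the loss of potential to collisions, at a relative rate of
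$O(1/n^2)$ per collision.
\end{enumerate}

\paragraph{Open Problems.}
Our theorem concerns flattening as a black-box step. It does not give a
lower bound for arbitrary constructions of pseudorandom generators. It
also covers constant error only when $\Delta$ is large
(Remark~\ref{remark:constant}), so it does not subsume the query bound of
\cite{CGVZ}. We return to both points in Section~\ref{sec:future}.

\section{Preliminaries}
\label{sec:prelim}

We write $\log$ for the binary logarithm and $[M]$ for $\{1,\dots,M\}$.
Two distributions are \emph{$\eps$-close} if their statistical distance is
at most $\eps$. Throughout, $n$ is larger than a suitable absolute
constant, and all constants hidden by asymptotic notation are absolute.

\subsection{Entropy Flattening}
\label{sec:prelim:flattening}

For $f:\Bit^n\to\Bit^n$, let $H(f)$ be the Shannon entropy of $f(x)$ for
uniform $x$. A distribution has \emph{min-entropy} at least $k$ if every
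outcome has probability at most $2^{-k}$. We use the notion of flattening
from \cite{CGVZ}.

\begin{definition}[flattening algorithm]\label{def:flatten}
Let $A$ be a deterministic oracle algorithm that maps a seed
$\sigma\in\Bit^s$ to an output in $\Bit^m$ using at most $q$ queries to a
function $f:\Bit^n\to\Bit^n$. We call $A$ an
\emph{$(\eps,\Delta)$-flattening algorithm} with input threshold $\tau$
and output threshold $\kappa$ if the following hold for every $f$, where
$\sigma$ is uniform.
\begin{itemize}
\item If $H(f)\ge\tau+1$, then $A^f(\sigma)$ is $\eps$-close to a
distribution on $\Bit^m$ with min-entropy at least $\kappa+\Delta$.
\item If $H(f)\le\tau-1$, then $A^f(\sigma)$ is $\eps$-close to a
distribution with support of size at most $2^{\kappa-\Delta}$.
\end{itemize}
\end{definition}

The algorithm and $\kappa$ may depend arbitrarily on $n$, $\tau$, $\eps$,
and $\Delta$. We always take $n/4\le\tau\le 3n/4$, so both cases occur.
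If $\Delta\ge1$ and $\eps\le1/2$, then
\begin{equation}\label{eq:lengths}
\min\{s,m\}\ge\kappa>0 .
\end{equation}
Indeed, the second case gives $\kappa\ge\Delta$. The first gives
$m\ge\kappa+\Delta$, and also $2^{s}\cdot2^{-\kappa-\Delta}\ge1-\eps$
because $A^f$ has at most $2^s$ outputs. It is therefore enough to bound
$\kappa$ from below.

For comparison we record the standard upper bound.

\begin{proposition}\label{prop:upper}
Let $0<\eps\le1/2$ and $k=\lceil 2n^2\ln(1/\eps)\rceil$. The map
$(x_1,\dots,x_k)\mapsto(f(x_1),\dots,f(x_k))$ is an
$(\eps,k/2-1)$-flattening algorithm with $\kappa=k\tau$, $q=k$, and
$s=m=kn$.
\end{proposition}

\begin{proof}
The logarithm of the inverse probability of the output is a sum of $k$
independent random variables in $[0,n]$, each with mean $H(f)$. By
Hoeffding's inequality, it deviates from its mean by more than $k/2$ in a
given direction with probability at most $\exp(-k/(2n^2))\le\eps$. In each
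case, condition on the absence of the harmful deviation. This at most
doubles the probability of any output.
\end{proof}

\subsection{Random Functions with Narrow and Wide Weights}
\label{sec:prelim:functions}

We fix the parameters
\[
K=\lfloor n/20\rfloor,\quad R=2^K,\quad \alpha=\frac12-\frac4K,\quad
M=2\lceil2^{\tau+K-3}\rceil,\quad \eta=2^{-n/50},\quad
p=\frac{1-2\eta}{M}.
\]
They satisfy $\log M=\tau+K-2+o(1)$ and
\begin{equation}\label{eq:parameters}
M+1\le2^{4n/5},\qquad pR^2\le R^2/M\le4\cdot2^{-n/5},\qquad
M/R^4\ge2^{n/10-2}.
\end{equation}
The elements of $[M]$ are called \emph{labels}. We identify the labels and
one further symbol $\bot$ with distinct strings in $\Bit^n$.

Define two random variables, each with mean $1$:
\[
\Wn=\begin{cases}R&\text{with probability }1/R,\\
0&\text{otherwise,}\end{cases}
\qquad
\Ww=\begin{cases}R^2&\text{with probability }\alpha/R^2,\\
1&\text{with probability }1-\alpha,\\
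0&\text{otherwise.}\end{cases}
\]
Both have second moment at most $R^2$.

\begin{definition}[the distribution $\cD_T$]\label{def:hard}
For $T\subseteq[M]$, sample a function $f$ as follows.
\begin{enumerate}
\item Choose independent \emph{weights} $W_1,\dots,W_M$, where $W_j$ is
distributed as $\Ww$ if $j\in T$ and as $\Wn$ otherwise. Label $j$ owns
the $W_j$ \emph{cells} $(j,1),\dots,(j,W_j)$.
\item Independently assign each $x\in\Bit^n$ to at most one cell, choosing
each cell with probability $p$ and no cell with the remaining probability.
If $p\sum_jW_j>1$, leave all points unassigned.
\item Set $f(x)=j$ if $x$ is in a cell of label $j$, and $f(x)=\bot$ if
$x$ is unassigned.
\end{enumerate}
We write $\E_T$ for expectation over this whole experiment, including the
weights and the cells.
\end{definition}

The unassigned points form a reserve that lets us change one fiber without
disturbing the others. The following lemma is a routine concentration
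estimate, proved in the Appendix.

\begin{lemma}\label{lemma:entropy}
Let $T\subseteq[M]$ and sample from $\cD_T$.
\begin{enumerate}
\item[(a)] With probability at least $1-2^{-2n}$, we have
$1-3\eta\le p\sum_jW_j\le1-\eta$.
\item[(b)] With probability at least $1-2^{-n/30}$, we have
$H(f)=\tau-2+8|T|/M+o(1)$.
\end{enumerate}
\end{lemma}

Thus $T=\emptyset$ gives the low-entropy case, and every $T$ of size $M/2$
gives the high-entropy case.

\section{The Lower Bound}
\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all
sufficiently large $n$. Let $n/4\le\tau\le3n/4$, $\Delta\ge1$, and
$0<\eps\le c/n$, and put
\[
\ell=\min\Bigl\{n,\ \Delta,\ \log\frac1{n\eps}\Bigr\}.
\]
Every $(\eps,\Delta)$-flattening algorithm with input threshold $\tau$
makes $q\ge cn^2\ell$ queries. If $q\le2^{n/200}$, then its seed length,
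output length, and output threshold are all at least $cn^3\ell$.
\end{theorem}

Until the last step of the proof, we fix an $(\eps,\Delta)$-flattening
algorithm $A$ and assume only that $\eps\le1/4$, $\Delta\ge1$, and
$q\le2^{n/100}$. The quantity that plays the role of the number of
independent samples is
\begin{equation}\label{eq:t}
t=\min\bigl\{q,\ \lceil6\kappa/n\rceil+6\bigr\}.
\end{equation}
We define a potential that separates the two cases, bound the number of
collisions by $t$, and then bound the loss of potential as labels are
moved into $T$.

\subsection{The Potential}
\label{sec:main:potential}

The potential is built from the function provided by the next lemma. We
apply the lemma here and prove it in Section~\ref{sec:spreading}.

\begin{lemma}[Spreading Lemma]\label{lemma:spreading}
There are an absolute constant $C$, a number $\gamma\in[e^{-9}/K,1]$, and
a differentiable, nondecreasing, concave function
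$\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ for which the following hold.
Define
\[
\psi(x)=x\chi(x)\qquad\text{and}\qquad
\Lambda(a,b,x)=\frac{ab\,\chi(x)}{x}\quad\text{for }0\le a,b\le x,
\]
with $\Lambda(0,0,0)=0$.
\begin{enumerate}
\item[(a)] The function $\psi$ is nondecreasing and $1$-Lipschitz.
Moreover, $\chi(x)\le\gamma x$ for all $x$, $\chi(1)\ge\gamma/e$, and
$\chi(R^K)\ge1/e$.
\item[(b)] Let $Z_1,Z_2,\dots$ be independent, identically distributed,
bounded, nonnegative random variables that are independent of $\Wn$ and
$\Ww$. Let $S_k=Z_1+\dots+Z_k$, $S'=S_{R/2}$, and $S''=S_R-S_{R/2}$. Then
for every $z\ge0$,
\[
\E\psi(z+S_{\Ww})\ \ge\ \E\psi(z+S_{\Wn})
-\frac{C}{K^2}\cdot\frac1R\,\E\Lambda(S',S'',z+S_R).
\]
\end{enumerate}
\end{lemma}

Note that $\Lambda$ is $1$-Lipschitz in the $\ell_1$ norm on its convex
domain. Its partial derivatives in $a$ and $b$ lie in $[0,1]$. Its partial
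derivative in $x$ is $(ab/x^2)(x\chi'(x)-\chi(x))$, and concavity gives
$0\le x\chi'(x)\le\chi(x)\le1$.

Call a seed \emph{clean} for $f$ if the run of $A^f$ on it never receives
the answer $\bot$. For $w\in\Bit^m$ let
\[
\rho(w)=2^{\kappa-s}\cdot
\bigl|\{\sigma:\sigma\text{ is clean and }A^f(\sigma)=w\}\bigr|.
\]
This is the probability of a clean run with output $w$, in units of
$2^{-\kappa}$. The potential is
\[
\Psi(f)=2^{-\kappa}\sum_w\psi(\rho(w)),\qquad \Psi_T=\E_T\Psi(f).
\]
Since $\sum_w\rho(w)\le2^\kappa$, we have $0\le\Psi(f)\le1$.

\begin{lemma}\label{lemma:ends}
We have $\Psi_\emptyset\ge\chi(2^{\Delta-1})/5$. If $|T|=M/2$, then
$\Psi_T\le\gamma2^{-\Delta}+\eps+2^{-n/30}$.
\end{lemma}

\begin{proof}
\emph{Low entropy.}
Let $\beta(f)$ be the fraction of seeds that are not clean. If
$H(f)\le\tau-1$, there is a set of at most $2^{\kappa-\Delta}$ outputs on
which the numbers $2^{-\kappa}\rho(w)$ sum to at least $1-\eps-\beta(f)$.
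Those with $\rho(w)<2^{\Delta-1}$ contribute at most $1/2$ to the sum. So
for every $f$,
\[
\Psi(f)\ge\chi(2^{\Delta-1})
\bigl(\tfrac12-\eps-\beta(f)-\mathbf 1[H(f)>\tau-1]\bigr).
\]
When the weights satisfy Lemma~\ref{lemma:entropy}(a), each new query
returns $\bot$ with probability at most $3\eta$. Hence
$\E_\emptyset\beta(f)\le3\eta q+2^{-2n}=o(1)$. The first bound follows
from Lemma~\ref{lemma:entropy}(b) and $\eps\le1/4$.

\medskip\noindent
\emph{High entropy.}
Suppose that $H(f)\ge\tau+1$. Let $P$ be the output distribution of $A^f$,
and let $Q$ be $\eps$-close to $P$ with min-entropy at least
$\kappa+\Delta$. We have $\rho(w)\le2^\kappa P(w)$, so
Lemma~\ref{lemma:spreading}(a) gives
\[
2^{-\kappa}\psi(\rho(w))
\le Q(w)\,\chi(2^\kappa Q(w))+\max\{P(w)-Q(w),0\}.
\]
Summing over $w$ yields
$\Psi(f)\le\chi(2^{-\Delta})+\eps\le\gamma2^{-\Delta}+\eps$. The second
bound follows from Lemma~\ref{lemma:entropy}(b).
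\end{proof}

\subsection{Collisions between Two Runs}
\label{sec:main:collisions}

Consider a label $j$ with $W_j=R$. Its \emph{first half} consists of the
points in the cells $(j,1),\dots,(j,R/2)$, and its \emph{second half} of
the points in its other cells. Let $\rho'_j(w)$ be the contribution to
$\rho(w)$ of the seeds that query a point of the first half. Define
$\rho''_j(w)$ in the same way for the second half, and put
\[
\Gamma_j=2^{-\kappa}\sum_w
\Lambda\bigl(\rho'_j(w),\rho''_j(w),\rho(w)\bigr).
\]
If $W_j\ne R$, put $\Gamma_j=0$. The next lemma is the only place where the
size of $\kappa$ matters.

\begin{lemma}\label{lemma:collisions}
For every $T\subseteq[M]$, we have
$\sum_{j}\E_T\Gamma_j\le t\,\Psi_T+2^{-n/2}$.
\end{lemma}

\begin{proof}
For seeds $\sigma$ and $\sigma'$, let $N(\sigma,\sigma')$ be the number of
labels of weight $R$ whose first half is queried by the run on $\sigma$
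and whose second half is queried by the run on $\sigma'$. Then
$N(\sigma,\sigma')\le q$, and
\[
\sum_{j:W_j=R}\rho'_j(w)\rho''_j(w)
=2^{2\kappa-2s}\sum_{\sigma,\sigma'}N(\sigma,\sigma'),
\]
where the last sum is over ordered pairs of clean seeds with output $w$.
Multiply by $2^{-\kappa}\chi(\rho(w))/\rho(w)$ and sum over the $w$ with
$\rho(w)>0$. Using $N\le t+q\cdot\mathbf1[N>t]$ and $\chi(x)/x\le1$, we get
\begin{equation}\label{eq:collisions}
\sum_j\Gamma_j\le t\,\Psi(f)
+q\,2^\kappa\Pr_{\sigma,\sigma'}[N(\sigma,\sigma')>t],
\end{equation}
where $\sigma$ and $\sigma'$ are now independent uniform seeds.

If $t=q$, the last term is zero. Otherwise $t\ge6\kappa/n+6$. Fix the
weights and the two seeds, execute one run after the other, and reveal the
cell of each point when it is first queried. At most $2q$ points are
revealed. Call a point a \emph{repeat} if it receives the same label as an
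earlier one. Given everything revealed so far, the next point is a repeat
with probability at most $2q\cdot pR^2$. Each label counted by
$N(\sigma,\sigma')$ produces a repeat. By \eqref{eq:parameters}, the
probability of at least $t$ repeats is at most
\[
\binom{2q}{t}(2qpR^2)^t\le(4q^2pR^2)^t\le2^{-nt/6}\le2^{-\kappa-n}.
\]
The last term of \eqref{eq:collisions} thus has expectation at most
$q2^{-n}\le2^{-n/2}$.
\end{proof}

\subsection{Changing One Label}
\label{sec:main:one}

\begin{lemma}\label{lemma:one}
For every $T\subseteq[M]$ and $j\in[M]\setminus T$,
\[
\Psi_{T\cup\{j\}}\ge\Psi_T-\frac{C}{K^2}\E_T\Gamma_j-\frac{2^{-n/10}}{M}.
\]
\end{lemma}

The two experiments differ only in the distribution of $W_j$. We condition
on all other labels and show that $\rho(w)$ is then very nearly a random
sum of the kind that appears in the Spreading Lemma.

\begin{proof}
Condition on the weights $W_i$ for $i\ne j$, and let
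$\zeta=1-p\sum_{i\ne j}W_i$. By Lemma~\ref{lemma:entropy}(a) we have
$\zeta\ge\eta$ except with probability $2^{-2n}$. The exceptional event
costs at most $2^{-2n}$ in the claimed inequality, since $0\le\Psi\le1$
and $\Gamma_j\ge0$. Assume from now on that $\zeta\ge\eta$. As
$pR^2\le\eta$, we have $p\sum_iW_i\le1$ for every possible $W_j$.

Assign the points in two stages. In the first stage, each point either
enters a cell of a label other than $j$ or, with probability $\zeta$, is
declared \emph{free}. This stage does not depend on $W_j$, and we condition
on its outcome as well. In the second stage, each free point enters each
cell of $j$ with probability $p'=p/\zeta$, these events being mutually
exclusive, and otherwise stays unassigned.

\medskip\noindent
\emph{Decomposing $\rho$.}
Let $f^\circ$ be the function that has value $j$ on all free points and
agrees with $f$ elsewhere. It is determined by the conditioning. A seed is
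clean for $f$ if and only if every free point that it queries under
$f^\circ$ lies in $f^{-1}(j)$. In that case its runs under $f$ and
$f^\circ$ coincide.

Among the seeds with output $w$ under $f^\circ$, let $2^{s-\kappa}z_w$ be
the number that query no free point. For a free point $x$, let
$2^{s-\kappa}a_w(x)$ be the number that query $x$ and no other free point.
Then $2^{-\kappa}\sum_{w,x}a_w(x)\le1$ and
\begin{equation}\label{eq:decomposition}
\rho(w)=z_w+\sum_{x\in f^{-1}(j)}a_w(x)+r_w ,
\end{equation}
where $r_w$ is the contribution of the clean seeds that query two or more
free points. Given $W_j=k$, a seed that queries two or more free points
under $f^\circ$ is clean with probability at most $(p'k)^2$. Hence
\begin{equation}\label{eq:remainder}
2^{-\kappa}\sum_w\E[r_w\mid W_j=k]\le(p'k)^2 .
\end{equation}

\medskip\noindent
\emph{Making the cells independent.}
Let $B_1,B_2,\dots$ be independent random sets, each containing every free
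point independently with probability $p'$. Put
\[
Z_i(w)=\sum_{x\in B_i}a_w(x).
\]
For each $w$ these variables are independent, identically distributed,
bounded, and nonnegative. Define $S_k(w)$, $S'(w)$, and $S''(w)$ from them
as in Lemma~\ref{lemma:spreading}(b).

Fix $W_j=k\ge1$ and a free point $x$. Let $I\in\Bit^k$ indicate which cell
of $j$ contains $x$, and let $\tilde I\in\Bit^k$ indicate which of
$B_1,\dots,B_k$ contain $x$. Only the unit vectors can be more likely for
$I$ than for $\tilde I$, so the statistical distance between the two is
\[
kp'\bigl(1-(1-p')^{k-1}\bigr)\le(p'k)^2 .
\]
Couple them to disagree with at most this probability, independently for
each $x$. Since $\E\|I\|_1=\E\|\tilde I\|_1$, the two norms also have equal
expectations on the event $I\ne\tilde I$. Together with $\|I\|_1\le1$ this
gives $\E\|I-\tilde I\|_1\le2(p'k)^2$. From \eqref{eq:decomposition} and
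\eqref{eq:remainder} we conclude that
\begin{equation}\label{eq:coupling}
2^{-\kappa}\sum_w\E\bigl[\,|\rho(w)-z_w-S_k(w)|\ \big|\ W_j=k\bigr]
\le3(p'k)^2 .
\end{equation}
This also holds for $k=0$. For $k=R$, the same argument gives the same
bound with $|\rho'_j(w)-S'(w)|$ or $|\rho''_j(w)-S''(w)|$ as the summand.

\medskip\noindent
\emph{Applying the Spreading Lemma.}
Let $\xi=3(pR/\eta)^2$. Recall that $p'\le p/\eta$, that $\E W_j^2\le R^2$
in both experiments, and that $\psi$ is $1$-Lipschitz. By
\eqref{eq:coupling}, in either experiment the conditional expectation of
$\Psi(f)$ is within $\xi$ of
\[
2^{-\kappa}\sum_w\E\psi\bigl(z_w+S_{W_j}(w)\bigr).
\]
Under $\cD_T$ we have $W_j=R$ with probability $1/R$. As $\Lambda$ is
$1$-Lipschitz, the conditional expectation of $\Gamma_j$ is within
$3\xi/R\le\xi$ of
\[
2^{-\kappa}\sum_w\frac1R\,\E\Lambda\bigl(S'(w),S''(w),z_w+S_R(w)\bigr).
\]
Apply Lemma~\ref{lemma:spreading}(b) to each $w$, sum, and average over the
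conditioning. Since $C/K^2\le1$, we obtain the claimed inequality with
additive error at most $3\xi+2^{-2n}$. By \eqref{eq:parameters} we have
$\xi\le12\cdot2^{-4n/25}/M$, so this error is at most $2^{-n/10}/M$.
\end{proof}

\subsection{Changing Half of the Labels}
\label{sec:main:half}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $T=\emptyset$. As long as $|T|<M/2$,
Lemma~\ref{lemma:collisions} provides a label $j\notin T$ with
$\E_T\Gamma_j\le(2/M)(t\Psi_T+2^{-n/2})$. Add this label to $T$. By
Lemma~\ref{lemma:one},
\[
\Psi_{T\cup\{j\}}\ge\Bigl(1-\frac{2Ct}{K^2M}\Bigr)\Psi_T
-\frac{2\cdot2^{-n/10}}{M}.
\]
Since $t\le q\le2^{n/100}$ and $M\ge2^{n/4}$, we have $2Ct/(K^2M)\le1/2$.
Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, after $M/2$ steps we reach a set
$T$ with
\[
\Psi_T\ge e^{-2Ct/K^2}\,\Psi_\emptyset-2^{-n/10}.
\]
Lemma~\ref{lemma:ends} turns this into
\begin{equation}\label{eq:master}
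\tfrac15\,\chi(2^{\Delta-1})\,e^{-2Ct/K^2}
\le\gamma2^{-\Delta}+\eps+2\cdot2^{-n/30}.
\end{equation}
We have $\chi(2^{\Delta-1})\ge\chi(1)\ge\gamma/e$ and
$\gamma=\Omega(1/n)$. Therefore
$e^{-2Ct/K^2}=O(2^{-\Delta}+n\eps+2^{-n/40})$. By \eqref{eq:t}, there are
absolute constants $c_1>0$ and $c_2\ge1$ such that
\begin{equation}\label{eq:almost}
\min\Bigl\{q,\ \frac{6\kappa}{n}+7\Bigr\}\ge
c_1n^2\Bigl(\min\Bigl\{\frac n{40},\ \Delta,\ \log\frac1{n\eps}\Bigr\}
-c_2\Bigr).
\end{equation}

It remains to remove the term $c_2$. Let $A$ be as in the theorem. If
$q>2^{n/200}$, then $q\ge n^3\ge cn^2\ell$ for any $c\le1$, and we are
done. Otherwise let $b=\lceil2c_2\rceil$, and run $A$ on $b$ independent
seeds. The result is a $(b\eps,b\Delta)$-flattening algorithm with output
threshold $b\kappa$ that makes $bq\le2^{n/100}$ queries. If $c$ is small
enough, then $n\eps\le c$ implies $b\eps\le1/4$, $\ell\ge1$, and
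\[
\min\Bigl\{\frac n{40},\ b\Delta,\ \log\frac1{nb\eps}\Bigr\}
\ge\max\Bigl\{2c_2,\ \frac{\ell}{40}\Bigr\}.
\]
Applied to the repeated algorithm, \eqref{eq:almost} gives
$\min\{bq,6b\kappa/n+7\}\ge c_1n^2\ell/80$. Hence $q=\Omega(n^2\ell)$ and
$\kappa=\Omega(n^3\ell)$. The bounds on the two lengths follow from
\eqref{eq:lengths}.
\end{proof}

For $2^{-n}\le\eps\le n^{-2}$ and $\Delta\ge\log(1/\eps)$ we have
$\ell\ge\frac12\log(1/\eps)$. With Proposition~\ref{prop:upper}, this
establishes Table~\ref{table:bounds}.

\begin{remark}\label{remark:constant}
Independent repetition achieves $\Delta\ge n^2$ already for small constant
$\eps$. For such $\Delta$, the lower bounds hold at constant error too.
Indeed, $2^{\Delta-1}\ge R^K$ gives $\chi(2^{\Delta-1})\ge1/e$, so
\eqref{eq:master} becomes $e^{-2Ct/K^2}\le5e\,\eps+O(2^{-n/30})$. Thus,
when $\Delta\ge n^2$ and $\eps\le1/100$, the conclusions of
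Theorem~\ref{thm:main} hold with $\ell=\min\{n,\log(1/\eps)\}$, possibly
with a smaller constant $c$.
\end{remark}

\section{An Inequality for Random Sums}
\label{sec:spreading}

We now prove the Spreading Lemma. To see what is required of $\chi$,
suppose that $z=0$ and that every $Z_i$ equals the constant $y/R$. Then
\[
\E\psi(S_{\Ww})-\E\psi(S_{\Wn})
=\frac yR\bigl(\alpha\chi(Ry)+(1-\alpha)\chi(y/R)-\chi(y)\bigr).
\]
So $\chi$ must lose only an $O(1/K^2)$ fraction of its value in one step of
a biased multiplicative random walk. We first construct such a function,
and then reduce general summands to constant ones. Let $\theta=70/K^2$.

\subsection{Constant Summands}
\label{sec:spreading:constant}

The following sequence is the classical principal eigenfunction of a random
walk with two absorbing barriers (see \cite[Chapter~XIV]{Feller}),
continued as a constant after its peak.

\begin{claim}\label{claim:sequence}
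There are an integer $1\le J<K$ and a nondecreasing sequence
$(\gamma_i)_{i\in\ZZ}$ with $\gamma_i=0$ for $i\le0$, $\gamma_i=1$ for
$i\ge J$, and $\gamma_1\ge e^{-9}/K$, such that
\begin{equation}\label{eq:sequence}
\alpha\gamma_{i+1}+(1-\alpha)\gamma_{i-1}\ge(1-\theta)\gamma_i
\qquad\text{for all }i\in\ZZ.
\end{equation}
\end{claim}

\begin{proof}
Let $\omega=\sqrt{(1-\alpha)/\alpha}>1$ and $g_i=\omega^i\sin(\pi i/K)$.
The addition formula for the sine gives
\[
\alpha g_{i+1}+(1-\alpha)g_{i-1}
=2\sqrt{\alpha(1-\alpha)}\,\cos(\pi/K)\,g_i .
\]
The factor in front of $g_i$ is at least
$(1-64/K^2)(1-5/K^2)\ge1-\theta$. Since $g_1>0=g_K$, there is a least
$J\ge1$ with $g_{J+1}\le g_J$, and $J<K$. Set $\gamma_i=g_i/g_J$ for
$0\le i\le J$, and extend the sequence as stated.

For $1\le i<J$, inequality \eqref{eq:sequence} follows from the above
identity. For $i=J$ we also use $\gamma_{J+1}=1\ge g_{J+1}/g_J$. For
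$i\le0$ and $i>J$ it is immediate. Finally,
$\gamma_1\ge\omega^{-K}\sin(\pi/K)\ge e^{-9}/K$, because $\omega^K$ tends
to $e^8$.
\end{proof}

Define
\[
u(x)=\int_0^1(1-e^{-xr})\,dr ,
\]
so that $u(0)=0$ and $u(x)=1-(1-e^{-x})/x$ for $x>0$. This function is
increasing and concave, with $u(x)\le\min\{1,x/2\}$ and $u(1)=1/e$. For
$i\in[J]$ let $\nu_i=\gamma_i-\gamma_{i-1}$ and $\lambda_i=R^{1-i}$. The
$\nu_i$ are nonnegative and sum to $1$. We take $\gamma=\gamma_1$ and
\begin{equation}\label{eq:chi}
\chi(x)=\sum_{i=1}^J\nu_i\,u(\lambda_ix),
\qquad\text{so that}\qquad
\psi(x)=x+\sum_{i=1}^J\frac{\nu_i}{\lambda_i}\bigl(e^{-\lambda_ix}-1\bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:spreading}(a)]
The function $\chi$ inherits monotonicity, concavity, and its range from
$u$. We have $\psi'(x)=\sum_i\nu_i(1-e^{-\lambda_ix})\in[0,1]$. Since
$1/R\le\gamma$, we have $\chi(x)\le(x/2)(\gamma+1/R)\le\gamma x$. Finally,
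$\chi(1)\ge\nu_1u(1)=\gamma/e$, and $\chi(R^K)\ge u(1)=1/e$ because
$\lambda_iR^K\ge1$ for every $i\in[J]$.
\end{proof}

\begin{claim}\label{claim:walk}
For every $y\ge0$, we have
$\alpha\chi(Ry)+(1-\alpha)\chi(y/R)\ge(1-\theta)\chi(y)$.
\end{claim}

\begin{proof}
For $i\in\ZZ$ let $b_i=u(yR^{1-i})-u(yR^{-i})\ge0$. Summation by parts
gives
\[
\chi(y)=\sum_{i\in\ZZ}\gamma_ib_i,\qquad
\chi(Ry)=\sum_{i\in\ZZ}\gamma_{i+1}b_i,\qquad
\chi(y/R)=\sum_{i\in\ZZ}\gamma_{i-1}b_i .
\]
Apply \eqref{eq:sequence} term by term.
\end{proof}

\subsection{Arbitrary Summands}
\label{sec:spreading:general}

By \eqref{eq:chi}, $\psi$ is a linear function plus a combination of
exponentials. The comparison between the two weights is therefore governed
by the difference of their Laplace transforms. For $v\ge0$ let
\begin{align}
d(v)&=R\bigl(\E e^{-v\Ww/R}-\E e^{-v\Wn/R}\bigr)\notag\\
&=(1-e^{-v})-\frac{\alpha}{R}(1-e^{-Rv})-(1-\alpha)R(1-e^{-v/R})\notag\\
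&=v\bigl(\alpha u(Rv)+(1-\alpha)u(v/R)-u(v)\bigr).\label{eq:d}
\end{align}
All we need is the shape of this function.

\begin{claim}\label{claim:shape}
There are $v_*\in(1/2,1)$ and $v_0>v_*$ such that $d$ is increasing on
$[0,v_*]$, decreasing on $[v_*,\infty)$, nonnegative on $[0,v_0]$, and
nonpositive on $[v_0,\infty)$.
\end{claim}

\begin{proof}
The function
\[
e^vd'(v)=1-\alpha e^{-(R-1)v}-(1-\alpha)e^{(1-1/R)v}
\]
is strictly concave and vanishes at $0$. As $n$ grows, its values at $1/2$
and $1$ tend to $1-\sqrt e/2>0$ and $1-e/2<0$. So it changes sign exactly
once on $(0,\infty)$, at a point $v_*\in(1/2,1)$. The existence of $v_0$
follows because $d(0)=0$ and $d(v)$ tends to $1-\alpha/R-(1-\alpha)R<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:spreading}(b)]
Let $\varphi(\lambda)=-R\ln\E e^{-\lambda Z_1}$ for $\lambda\ge0$. This
function is continuous and nondecreasing with $\varphi(0)=0$, and it is
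concave by H\"older's inequality. For a weight $W$ independent of the
summands, $\E e^{-\lambda S_W}=\E e^{-\varphi(\lambda)W/R}$. The two weights
have the same mean, so the linear part of \eqref{eq:chi} cancels and
\begin{equation}\label{eq:D}
D:=R\bigl(\E\psi(z+S_{\Ww})-\E\psi(z+S_{\Wn})\bigr)
=\sum_{i=1}^J\frac{\nu_i}{\lambda_i}\,e^{-\lambda_iz}\,
d(\varphi(\lambda_i)).
\end{equation}
Our goal is $D\ge-(C/K^2)\E\Lambda(S',S'',z+S_R)$. If
$\varphi(\lambda)<v_*$ for all $\lambda$, then $D\ge0$ and we are done.
Otherwise choose $\lambda_*>0$ with $\varphi(\lambda_*)=v_*$, and let
$y=v_*/\lambda_*$.

\medskip\noindent
\emph{Comparison with constant summands.}
By monotonicity and concavity of $\varphi$,
\[
\lambda y\le\varphi(\lambda)\le v_*\quad\text{for }\lambda\le\lambda_*,
\qquad
v_*\le\varphi(\lambda)\le\lambda y\quad\text{for }\lambda\ge\lambda_* .
\]
In both ranges, Claim~\ref{claim:shape} gives
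$d(\varphi(\lambda))\ge d(\lambda y)$. Furthermore, the numbers
$d(\lambda y)$ and $e^{-\lambda z}-e^{-v_0z/y}$ are both nonnegative when
$\lambda y\le v_0$ and both nonpositive otherwise. Hence, for every
$\lambda\ge0$,
\[
e^{-\lambda z}d(\varphi(\lambda))\ge e^{-\lambda z}d(\lambda y)
\ge e^{-v_0z/y}d(\lambda y).
\]
Substitute this into \eqref{eq:D}. Using \eqref{eq:d},
Claim~\ref{claim:walk}, and $v_0>1/2$, we obtain
\begin{equation}\label{eq:loss}
D\ge e^{-v_0z/y}\,y\,\bigl(\alpha\chi(Ry)+(1-\alpha)\chi(y/R)-\chi(y)\bigr)
\ge-\theta\,e^{-z/(2y)}\,\psi(y).
\end{equation}

\medskip\noindent
\emph{Charging the loss to the two halves.}
We have $\E e^{-\lambda_*S'}=e^{-v_*/2}$, so Markov's inequality gives
\[
\Pr[S'\le y/4]\le e^{v_*/4}e^{-v_*/2}\le e^{-1/8}<9/10 .
\]
The same holds for $S''$, which is independent of $S'$. Thus, with
probability at least $1/100$, both exceed $y/4$. On this event
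$\chi(z+S_R)\ge\chi(y/2)\ge\chi(y)/2$ by concavity. The expression
$ab/(z+a+b)$ is nondecreasing in $a$ and in $b$, so on the same event
\[
\Lambda(S',S'',z+S_R)\ge\frac{y^2/16}{z+y/2}\cdot\frac{\chi(y)}2
=\frac{\psi(y)}{16(1+2z/y)}\ge\frac{e^{-z/(2y)}\psi(y)}{64}.
\]
The last step uses $1+2x\le4e^{x/2}$ for $x\ge0$. It follows that
\[
e^{-z/(2y)}\psi(y)\le6400\,\E\Lambda(S',S'',z+S_R).
\]
Together with \eqref{eq:loss}, this proves the lemma with $C=6400\cdot70$.
\end{proof}

\section{Non-Interactive Statistical Zero Knowledge}
\label{sec:niszk}

In a \emph{black-box non-interactive statistical zero-knowledge proof} for
Entropy Approximation, the prover, the verifier, and the simulator have
oracle access to $f:\Bit^n\to\Bit^n$. The prover and the verifier share a
uniformly random string, and the prover sends one message. The system has
threshold $\tau$ and error $\eps$ if the following hold for every $f$.
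\begin{itemize}
\item If $H(f)\ge\tau+1$, the verifier accepts with probability at least
$1-\eps$, and the output of the simulator is $\eps$-close to the joint
distribution of the common random string and the proof.
\item If $H(f)\le\tau-1$, no prover makes the verifier accept with
probability more than $\eps$.
\end{itemize}
We do not restrict the running times, the length of the proof, or the
finite number of private coins that each party uses.

\begin{corollary}\label{cor:niszk}
Let $n/4\le\tau\le3n/4$ and $2^{-n}\le\eps\le n^{-3}$. Consider such a
proof system in which the verifier and the simulator together make
$q\le2^{n/200}$ queries. Then $q=\Omega(n^2\log(1/\eps))$, and the common
random string has length $\Omega(n^3\log(1/\eps))$.
\end{corollary}

\begin{proof}
We use the reduction from a proof system to a sampler due to Goldreich,
Sahai, and Vadhan \cite{GSV}. Append $n$ unused bits to the common random
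string, and let $m$ be its new length, so that $\sqrt\eps\,2^m\ge1$. Let
$A^f$ run the simulator, and then run the verifier on the result. If the
verifier accepts, $A^f$ outputs the simulated common random string.
Otherwise it outputs $0^m$. The seed of $A$ consists of the coins of both
algorithms.

If $H(f)\ge\tau+1$, the output is $2\eps$-close to uniform. Suppose that
$H(f)\le\tau-1$. Call a string \emph{bad} if some proof is accepted with it
with probability at least $\sqrt\eps$. By soundness, at most
$\sqrt\eps\,2^m$ strings are bad. Except with probability $\sqrt\eps$, the
output is a bad string or $0^m$. So it is $\sqrt\eps$-close to a
distribution with support of size at most $2\sqrt\eps\,2^m$.

Thus $A$ is a $(\sqrt\eps,\Delta)$-flattening algorithm with
$\Delta=\frac14\log(1/\eps)-\frac12$ and $\kappa=m-\Delta$. Since
$\eps\le n^{-3}$, we have $\sqrt\eps\le c/n$ and
$\log(1/(n\sqrt\eps))\ge\frac16\log(1/\eps)$. Theorem~\ref{thm:main}
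applies with $\ell=\Omega(\log(1/\eps))$, and removing the $n$ appended
bits does not affect the resulting bound on $m$.
\end{proof}

\begin{remark}\label{remark:niszk-upper}
The hashing approach of \cite{GSV} matches both bounds. Let $A$ be the
algorithm of Proposition~\ref{prop:upper} with error $\delta$, and let $b$
be an integer parameter. The common random string specifies universal hash
functions $h$ and $h'$ with $\lceil\kappa\rceil$ and
$s-\lceil\kappa\rceil-b$ output bits, together with target values $y$ and
$y'$. This takes $O(s)$ bits. The proof is a random seed $\sigma$ with
$h(A^f(\sigma))=y$ and $h'(\sigma)=y'$. The simulator picks $h$, $h'$, and
$\sigma$, and computes the targets.

In the high-entropy case, two applications of the Leftover Hash Lemma
\cite{HILL,DORS} show that the simulated string is
$O(\delta+2^{-\Delta/2}+2^{-b/2})$-close to uniform. This bounds both the
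completeness error and the simulation error. In the low-entropy case, at
most a $2^{-\Delta}+\delta2^b$ fraction of the targets have a proof. Taking
$b=2\log(1/\eps)+O(1)$ and $\delta=\Theta(\eps^3)$ gives error $\eps$ with
$s=O(n^3\log(1/\eps))$.
\end{remark}

\section{Future Directions}
\label{sec:future}

Two questions remain open.

\subsection{Constant Error and a Small Gap}

The query bound of \cite{CGVZ} holds when $\eps$ and $\Delta$ are both
constants. We do not know whether a cubic seed is necessary in that regime.
Our potential starts at $\Theta(1/n)$, the probability that the random walk
escapes from its first level, and a constant error exceeds that value. For
independent repetition the walk can fall below its starting point and come
back. Our argument ignores these returns, and accounting for them seems to
require an inequality that involves several fibers at once. Relatedly, we
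do not know whether the term $\Delta$ can be dropped from the definition of
$\ell$ in Theorem~\ref{thm:main}.

\subsection{Pseudorandom Generators}

Theorem~\ref{thm:main} shows that no general-purpose black-box flattening
algorithm with negligible error can bring the seed length of a generator
below $n^3$. A construction might still avoid flattening, or exploit more
about its source than the Shannon entropy. Holenstein and Sinha \cite{HS}
proved that black-box constructions of pseudorandom generators from one-way
functions need $\Omega(n/\log n)$ calls. Do they also need a seed of length
$n^{3-o(1)}$? Lemma~\ref{lemma:collisions} applies to any oracle algorithm
and may be useful here. What is missing is a way to turn a statistical
potential such as $\Psi$ into a distinguisher that does not also help to
invert $f$.

\appendix

\section*{Appendix: The Entropy of the Random Functions}

\begin{proof}[Proof of Lemma~\ref{lemma:entropy}]
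The weights are independent, lie in $[0,R^2]$, and have mean $1$. With the
convention $0\log0=0$, the variable $W_j\log W_j$ lies in $[0,2KR^2]$. Its
mean is $K$ for $j\notin T$ and $2\alpha K=K-8$ for $j\in T$. By Hoeffding's
inequality, the estimates
\begin{equation}\label{eq:typical}
\Bigl|\frac1M\sum_jW_j-1\Bigr|\le\eta
\qquad\text{and}\qquad
\Bigl|\frac1M\sum_jW_j\log W_j-\Bigl(K-\frac{8|T|}M\Bigr)\Bigr|\le2K\eta
\end{equation}
both hold except with probability $4\exp(-2\eta^2M/R^4)$. By
\eqref{eq:parameters} we have $\eta^2M/R^4\ge2^{3n/50-2}$, so this
probability is at most $2^{-2n}$. Since $pM=1-2\eta$, the first estimate
gives part (a).

For part (b), fix weights that satisfy \eqref{eq:typical}. Let $\mu$ be the
distribution on $[M]\cup\{\bot\}$ with $\mu(j)=pW_j$. We have
$\mu(\bot)\le3\eta$, so the entropy of $\mu$ is
\begin{align*}
\Bigl(p\sum_jW_j\Bigr)\log\frac1p-p\sum_jW_j\log W_j
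+\mu(\bot)\log\frac1{\mu(\bot)}
&=\log M-K+\frac{8|T|}{M}+O(\eta n)\\
&=\tau-2+\frac{8|T|}{M}+o(1).
\end{align*}
The output distribution of $f$ is the empirical distribution of $2^n$
independent samples from $\mu$. By the Cauchy--Schwarz inequality, its
statistical distance $\delta$ from $\mu$ has expectation at most
\[
\frac12\sum_{y\in[M]\cup\{\bot\}}\sqrt{\mu(y)/2^n}
\le\frac12\sqrt{(M+1)/2^n}\le2^{-n/10}.
\]
By Markov's inequality, $\delta\le2^{-n/20}$ except with probability
$2^{-n/20}$. Fano's inequality, applied to an optimal coupling, shows that
the entropies of two distributions on $\Bit^n$ at distance $\delta$ differ
by at most $\delta n$ plus the binary entropy of $\delta$. Here that
difference is $o(1)$. The total failure probability is at most
$2^{-2n}+2^{-n/20}\le2^{-n/30}$.
\end{proof}

\end{document}
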